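# Libgober's Hodge decomposition theorem without vanishing theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Libgober showed that the ideals of quasiadjunction of a plane curve germ compute the equivariant Hodge numbers of the abelian covers of $S^3$ branched along its link. His proof uses the mixed Hodge theory of local cohomology and Grauert–Riemenschneider vanishing. We give an elementary, constructive proof. Its main step is to round numbers up, once each, along the resolution tree. The proof covers all characters, essential or not.

## 1. The theorem

Let $C=\{f_1\cdots f_r=0\}$ be a reduced curve germ, with each $f_i\in\mathcal O=\mathbb C\{x,y\}$ irreducible. Fix positive integers $m_1,\dots,m_r$. The surface germ
$$X=\{z_1^{m_1}=f_1,\ \dots,\ z_r^{m_r}=f_r\}$$
is smooth away from the origin. Its link $L$ is the cover of $S^3$ branched along the link of $C$, with group $G=\bigoplus_i\mathbb Z/m_i$. The $i$-th meridian maps to the generator $g_i$ that multiplies $z_i$ by $e^{2\pi\sqrt{-1}/m_i}$.

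The group $G$ acts on forms and cohomology by pull-back, and a subscript $\chi$ denotes an eigenspace. We write $F^1$ and $W_0$ for the terms of the Hodge and weight filtrations of $H^1(L,\mathbb C)$.

Every character $\chi$ of $G$ satisfies $\chi(g_i)=e^{2\pi\sqrt{-1}\,\xi_i}$ for a unique $\xi$ in the fundamental domain $\mathcal U=(0,1]^r$. Write $\xi_i=(j_i+1)/m_i$. For $\phi\in\mathcal O$ put
$$\omega_\phi=\phi\prod_i z_i^{\,j_i+1-m_i}\,dx\wedge dy=\phi\prod_i f_i^{\,\xi_i-1}\,dx\wedge dy .$$
This is a $\chi$-eigenform. It is holomorphic on $X\setminus0$, because $dx\wedge dy$ vanishes to order $m_i-1$ along $z_i=0$.

Let $Y\to X$ be a resolution whose exceptional curve $D$ has simple normal crossings. The ideals $\mathcal A\subseteq\mathcal A'\subseteq\mathcal A''$ of *quasiadjunction*, *weight one log-quasiadjunction* and *log-quasiadjunction* at $\xi$ are defined as follows.

- $\phi\in\mathcal A$ if $\omega_\phi$ is holomorphic on $Y$.
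- $\phi\in\mathcal A''$ if $\omega_\phi$ has at most simple poles along $D$.
- $\phi\in\mathcal A'$ if, in addition, near each node of $D$ it is a sum of such forms, each with a pole on at most one branch.

Point blow-ups do not affect these conditions, so the choice of $Y$ is immaterial. We will see that the ideals depend only on $C$ and $\xi$.

The *faces of quasiadjunction* are the polytope faces that make up the closure in $\mathcal U$ of the set of rational $\xi$ with $\mathcal A\ne\mathcal A''$. The *weight one faces* are defined in the same way from $\mathcal A'\neq\mathcal A''$ [L1, §2.2]. We describe both in Step 5.

**Theorem.** *Let $\chi$ be any character of $G$, and take the ideals at its vector $\xi$.*

1. *There are isomorphisms $\mathcal A'/\mathcal A\cong (F^1)_\chi$ and $\mathcal A''/\mathcal A'\cong (W_0)_\chi$. In particular, $\chi$ has multiplicity $\dim\mathcal A''/\mathcal A$ in $F^1\oplus W_0$.*
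2. *The character $\chi$ occurs in $F^1\oplus W_0$ if and only if $\xi$ lies on a face of quasiadjunction. It occurs in $W_0$ if and only if $\xi$ lies on a weight one face.*

Characters of the link group that do not factor through $G$ cannot occur. So this is the main theorem of [L1], Theorem 3.1, without the restriction to essential characters (those with all $\xi_i<1$), and with one necessary correction.

**The correction.** The printed statement has $F^1$ where we have $F^1\oplus W_0$. The space actually computed in [L1] is $F^2H^3_D(Y)$, the dual of $H^1(L)/F^1\cong\overline{F^1}\oplus W_0$. As a $G$-module this space is $F^1\oplus W_0$. Its identification with $F^1$ in [L1, §2.3] therefore holds only when $W_0=0$, and §4 gives a counterexample to the literal wording. The Theorem gives the statement for the space that Libgober computes, and also the exact answer for $F^1$ alone.

### Earlier proofs and what is new

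The link between quasiadjunction and Hodge theory goes back to Loeser and Vaquié [LV] in the cyclic case. Libgober's proof [L1] uses:

- Steenbrink's mixed Hodge structure on the local cohomology $H^*_D(Y)$, computed by a filtered logarithmic complex;
- its duality with $H^*(D)$;
- the description of all 2-forms on the complete intersection $X$;
- the Grauert–Riemenschneider vanishing theorem.

The extension to higher dimensions [L2, §5] follows the same route. Cassou-Noguès and Libgober [CL] reinterpret the result in terms of unitary local systems. Their "total depth" is the multiplicity in $F^1\oplus W_0$. The parallel computations of quotients of multiplier ideals on surfaces [ST, AADG] use the local vanishing theorem. In all the proofs that I know, a vanishing theorem supplies the germs $\phi$.

The new contribution is a proof that uses none of the four ingredients above and no higher cohomology of coherent sheaves. We write down the divisors of the required germs directly. What remains from Hodge theory is the description of $H^1$ of a nodal curve.

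The idea of building a divisor outward from a subtree appears in work of Hyry and Järvilehto on jumping numbers [HJ, Lemma 4.1]. Their construction rests on numerical bounds proved by induction on blow-ups. Lemma 3 below is a variant that needs no such bounds and follows from a single summation.

## 2. Classical background

**(V) The embedded resolution.** Let $\pi:V\to(\mathbb C^2,0)$ be an embedded resolution of $C$ by at least one point blow-up. Let $C_i$ be the strict transforms of the branches. The exceptional curves $E_k\cong\mathbb P^1$ are the vertices of a tree $T$, and their intersection matrix is negative definite. Write $l\sim k$ for adjacency, and put $b_k=-E_k^2$.

The numbers $u_k=\operatorname{ord}_{E_k}\pi^*x$ are positive. Since $\operatorname{div}(\pi^*x)\cdot E_k=0$, they satisfy
$$\sum_{l\sim k}u_l\le b_ku_k.\tag{1}$$

Regard $\omega_\phi$ as a multivalued form on $V$. Its divisor is $\Theta+\operatorname{div}\pi^*\phi$, where
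$$\Theta=\operatorname{div}\pi^*(dx\wedge dy)+\sum_i(\xi_i-1)\operatorname{div}\pi^*f_i .$$
Let $\theta_k\in\mathbb Q$ be the coefficient of $E_k$ in $\Theta$. The coefficient of $C_i$ is $\xi_i-1\in(-1,0]$. The adjunction formula gives
$$(\Theta+E_k)\cdot E_k=-2.\tag{2}$$

**(J) Jung's resolution** [BHPV, III.5–6]. Take for $Y$ the minimal resolution of the normalization of $V\times_{\mathbb C^2}X$. It carries an action of $G$ and an invariant map $Y\to V$. Over a general point of $E_k=\{s=0\}$, this map has the form $(w,t)\mapsto(s,t)=(w^e,t)$.

The components of $D$ that map onto $E_k$ form a smooth, possibly disconnected, curve $D_k$ with $D_k/G=E_k$. The element of $G$ given by a small loop around $E_k$ fixes $D_k$ pointwise.

The other components of $D$ form disjoint chains of smooth rational curves over the nodes of $\pi^{-1}(C)$. Over $E_k\cap E_l$, each point of $D_k$ is joined to a point of $D_l$, either directly or by such a chain. A chain over $E_k\cap C_i$ has one end on $D_k$, and its other end is free in $D$. There are no other intersections in $D$.

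**(H) The Hodge structure** [D, S]. The link $L$ bounds a neighbourhood that retracts onto $D$. The resulting map $H^1(D)\to H^1(L)$ is an isomorphism of mixed Hodge structures. So if $\Gamma$ is the dual graph of $D$ and $\widetilde D$ is its normalization, then $G$-equivariantly
$$F^1\cong H^0(\widetilde D,\Omega^1),\qquad W_0\cong H^1(\Gamma,\mathbb C).$$

## 3. Proof of the Theorem

### Step 1. Reduction to a statement about residues

Let $M$ be the space of meromorphic 1-forms on $\widetilde D$ whose poles are simple and lie over the nodes of $D$, with opposite residues on the two branches of each node.

On a compact Riemann surface, residues at simple poles can be prescribed freely, subject only to having sum zero. So the systems of residues of elements of $M$ are exactly the antisymmetric functions on oriented edges of $\Gamma$ with sum zero at each vertex. These functions form the orthogonal complement of the coboundaries, which is a copy of $H^1(\Gamma,\mathbb C)$. By (H), we obtain an exact sequence
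$$0\to (F^1)_\chi\to M_\chi\to (W_0)_\chi\to0.\tag{3}$$

Let $\phi\in\mathcal A''$. Near a node $vw=0$ of $D$, write $\omega_\phi=h\,\frac{dv}v\wedge\frac{dw}w$. Its Poincaré residues on the two branches are $h\,dw/w$ and $-h\,dv/v$. Hence we have a linear map
$$\operatorname{Res}:\mathcal A''\to M_\chi$$
with kernel $\mathcal A$. Moreover, $\phi\in\mathcal A'$ exactly when $h(0,0)=0$ at every node, that is, when $\operatorname{Res}\phi$ is holomorphic. By (3), **part 1 of the Theorem follows once we show that $\operatorname{Res}$ is surjective.**

### Step 2. Reading forms on $V$

For $\eta\in M$, let $\eta_k$ be its restriction to $D_k$. On the curves of a chain in (J), $\eta$ has the form $c\,dw/w$. The constant $c$ is the same along the chain up to sign, and it is zero if the chain has a free end. Therefore:

- **(a)** If all $\eta_k$ are zero, so is $\eta$. If all $\eta_k$ are holomorphic, so is $\eta$.
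- **(b)** If $\eta_k$ has a pole over $p\in E_k$, then $p=E_k\cap E_l$ for some $l$, and $\eta_l$ also has a pole over $p$.

At a point $p\in E_k$, use coordinates with $E_k=\{s=0\}$ and $\pi^{-1}(C)\subseteq\{st=0\}$. Let $\beta_p$ be the coefficient of $\{t=0\}$ in $\Theta$.

**Lemma 1.** *Let $\eta\in M_\chi$ with $\eta_k\ne0$. Then $\theta_k\in\mathbb Z$. As a multivalued form on $E_k$, the form $\eta_k$ equals $(\text{unit})\,t^{o_k(p)}dt$ near each $p$, where*
$$o_k(p)\in\beta_p+\mathbb Z,\qquad o_k(p)\ge-1,\qquad \sum_{p\in E_k}o_k(p)=-2 .$$
*It has a pole over $p$ exactly when $o_k(p)=-1$.*

*Proof.* Write $\omega_1=h\,ds\wedge dt$. Then $h=(\text{unit})\,s^{\theta_k}t^{\beta_p}$ is a $\chi$-eigenfunction on the cover. The loop around $E_k$ fixes $D_k$ pointwise and $\eta_k\neq0$, so $\chi$ is trivial on this loop. Hence $\theta_k\in\mathbb Z$.

Now $s^{-\theta_k}h\,dt$ restricts to a $\chi$-eigenform $(\text{unit})\,t^{\beta_p}dt$ on $D_k$. The ratio of $\eta_k$ to this form is $G$-invariant, so it is a meromorphic function of $t$. This gives the local expression and the congruence.

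In a coordinate $w$ on $D_k$ with $t=w^e$, the order of $\eta_k$ is $e(o_k(p)+1)-1$. This gives the inequality and the criterion for a pole. Finally, $\eta_k^{\otimes|G|}$ is invariant, so it descends to a pluridifferential on $\mathbb P^1$, whose degree is $-2|G|$. ∎

For $\phi\neq0$ put $\nu_k(\phi)=1+\theta_k+\operatorname{ord}_{E_k}\pi^*\phi$.

**Lemma 2.** *We have $\phi\in\mathcal A''$ if and only if all $\nu_k(\phi)\ge0$. In that case:*

1. *$(\operatorname{Res}\phi)_k=0$ if and only if $\nu_k(\phi)>0$. So $\phi\in\mathcal A$ if and only if all $\nu_k(\phi)>0$.*
2. *$\phi\notin\mathcal A'$ if and only if $\nu_k(\phi)=\nu_l(\phi)=0$ for some node $E_k\cap E_l$ that is not on the strict transform of $\{\phi=0\}$.*

*Proof.* The substitution $s=w^e$ shows that $\omega_\phi$ has order $e\,\nu_k(\phi)-1$ along $D_k$. So the inequalities are necessary. If they hold, then near each node of $\pi^{-1}(C)$ the form $\omega_\phi$ is a bounded function times $\frac{ds}s\wedge\frac{dt}t$. It therefore has at most simple poles on the chains too.

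Claim 1 follows from the same order and (a). Suppose $\nu_k(\phi)=0$. Then the exponent $o_k(p)$ of $\operatorname{Res}\phi$ at $p=E_k\cap E_l$ is $\nu_l(\phi)-1$ plus the intersection number at $p$ of $E_k$ with the strict transform of $\{\phi=0\}$. With (a) and (b), this gives claim 2. ∎

### Step 3. Rounding along the tree

**Lemma 3.** *Let $S$ be a nonempty subtree of $T$. Put $\nu_k=0$ on $S$, and choose any positive $\nu_l\in\theta_l+\mathbb Z$ for each vertex $l\notin S$ adjacent to $S$. These choices extend to positive numbers $\nu_k\in\theta_k+\mathbb Z$, for all $k\notin S$, such that*
$$\sum_{l\sim k}(\nu_l-1)-b_k\nu_k<-1\qquad(k\notin S).\tag{4}$$

*Proof.* Move outward from $S$. For each child $l$ of a vertex $k\notin S$, let $\nu_l$ be the least element of $\theta_l+\mathbb Z$ that is strictly greater than $\nu_ku_l/u_k$.

Fix $k\notin S$. Each child $l$ of $k$ satisfies $\nu_l-1\le\nu_ku_l/u_k$. The unique parent $j$ of $k$ satisfies $\nu_j<\nu_ku_j/u_k$, either by construction or because $\nu_j=0$. Adding these inequalities and using (1) gives
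$$1+\sum_{l\sim k}(\nu_l-1)<\frac{\nu_k}{u_k}\sum_{l\sim k}u_l\le b_k\nu_k.\qquad∎$$

### Step 4. Surjectivity of Res

Let $\eta\in M_\chi$. We induct on the number of $k$ with $\eta_k\ne0$. If there are none, then $\eta=0$ by (a).

Otherwise choose $k_0$ with $\eta_{k_0}\ne0$. Call an edge $kl$ of $T$ *polar* if $\eta_k$ has a pole over $E_k\cap E_l$. By (b), this is symmetric in $k$ and $l$. Let $S$ be the subtree reached from $k_0$ along polar edges. For $k\in S$ we have $\eta_k\ne0$. By Lemma 1 and (b), $o_k(p)=-1$ where $E_k$ meets another curve of $S$, and $o_k(p)>-1$ at every other point.

Define a $\mathbb Q$-divisor $\Delta$ on $V$ in two stages.

- **Along $S$, copy $\eta$.** For $k\in S$, give $E_k$ the coefficient $-1$. At each $p\in E_k$, give the transversal curve $\{t=0\}$ the coefficient $o_k(p)$. This curve is the other component of $\pi^{-1}(C)$ through $p$ if there is one, and a small disc otherwise. Only finitely many coefficients are nonzero. The assignments are consistent, because a component outside $S$ meets the curves of $S$ at most once.
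- **Away from $S$, round.** Each exceptional neighbour $E_l$ of $S$ now has a coefficient $\nu_l-1$ with $0<\nu_l\in\theta_l+\mathbb Z$. Extend these numbers by Lemma 3, and give every $E_k$ the coefficient $\nu_k-1$. Give each remaining $C_i$ the coefficient $\xi_i-1\le0$.

By Lemmas 1 and 3, the divisor $Z=\Delta-\Theta$ has integer coefficients. Its non-exceptional coefficients are nonnegative, since those of $\Delta$ exceed $-1$ and those of $\Theta$ are at most $0$.

By (2), $Z\cdot E_k=2+(\Delta+E_k)\cdot E_k$. Lemma 1 and (4) then give
$$Z\cdot E_k=2+\sum_p o_k(p)=0\quad(k\in S),$$
$$Z\cdot E_k\le2+\sum_{l\sim k}(\nu_l-1)-b_k\nu_k<1\quad(k\notin S).$$
So each $n_k=-Z\cdot E_k$ is a nonnegative integer, and $n_k=0$ on $S$. For each $k$, add to $Z$ a sum of $n_k$ small discs transversal to $E_k$ at general points. The result $Z'$ satisfies $Z'\cdot E_k=0$ for all $k$.

Let $\phi\in\mathcal O$ be an equation of the effective divisor $\pi_*Z'$. Then $\operatorname{div}\pi^*\phi-Z'$ is exceptional and orthogonal to every $E_k$. It is zero by negative definiteness. Hence the divisor of $\omega_\phi$ on $V$ is $\Delta$ plus discs that miss the curves of $S$.

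In particular $\nu_k(\phi)=\nu_k$ for all $k$. By Lemma 2, $\phi\in\mathcal A''$, and $\rho=\operatorname{Res}\phi$ has $\rho_k=0$ for $k\notin S$.

Near each $p\in E_{k_0}$ we have $\omega_\phi=(\text{unit})\,t^{o_{k_0}(p)}\frac{ds}s\wedge dt$. So $\eta_{k_0}/\rho_{k_0}$ is a $G$-invariant function that has no zeros or poles on $E_{k_0}$. It is therefore a constant $c$.

The form $\eta-c\rho$ vanishes on $D_{k_0}$, and also on every $D_k$ on which $\eta$ vanishes. By induction it lies in the image of $\operatorname{Res}$, and hence so does $\eta$. This proves part 1.

### Step 5. Faces

By part 1, $\chi$ occurs in $F^1\oplus W_0$ exactly when $\mathcal A\ne\mathcal A''$, and in $W_0$ exactly when $\mathcal A'\ne\mathcal A''$. It remains to check that taking closures in the definition of the faces adds no rational points.

For fixed $\phi\ne0$, each $\nu_k(\phi)$ is an affine function of $\xi$ and does not otherwise involve the $m_i$. By Lemma 2, the three ideals depend only on the signs of these functions at $\xi$. Consider the polytope
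$$P_\phi=\{\xi\in\mathcal U:\nu_k(\phi)\ge0\text{ for all }k\}.$$
For rational $\xi$, Lemma 2 says the following.

- $\mathcal A\ne\mathcal A''$ exactly when $\xi$ lies on some face $P_\phi\cap\{\nu_k(\phi)=0\}$.
- $\mathcal A'\ne\mathcal A''$ exactly when $\xi$ lies on some face $P_\phi\cap\{\nu_k(\phi)=\nu_l(\phi)=0\}$, where $E_k\cap E_l$ is a node not on the strict transform of $\{\phi=0\}$.

There are only finitely many such faces, because $\nu_k(\phi)>0$ on all of $\mathcal U$ as soon as $\operatorname{ord}_{E_k}\pi^*\phi\ge\operatorname{ord}_{E_k}\pi^*(f_1\cdots f_r)$. So both unions of faces are closed in $\mathcal U$. This proves part 2. ∎

## 4. Two remarks

**Explicit generators.** Step 4 shows that $\mathcal A''/\mathcal A$ is spanned by products of curvettes, that is, of equations of images of discs transversal to the exceptional curve of $\pi$.

If $\eta$ is holomorphic, then $S=\{k_0\}$ at every stage of the induction. So $\mathcal A'/\mathcal A$ is spanned by germs whose forms have poles only along a single smooth curve $D_k$. The decomposition in the definition of $\mathcal A'$ may therefore be required locally or globally, with the same result.

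**The summand $W_0$ cannot be omitted.** Take $f_1=x^2+y^3$, $f_2=y^2+x^3$ and $m_1=m_2=2$. Let $\chi$ be the essential character with $\xi=(\frac12,\frac12)$. The minimal embedded resolution is a chain of five curves, with the following data in order along the chain.

| | $E_1$ | $E_2$ | $E_3$ | $E_4$ | $E_5$ |
|---|---|---|---|---|---|
| order of $f_1f_2$ | 5 | 10 | 4 | 10 | 5 |
| order of $dx\wedge dy$ | 2 | 4 | 1 | 4 | 2 |
| $\nu_k(1)$ | $1/2$ | 0 | 0 | 0 | $1/2$ |

By Lemma 2, $\mathcal A''=\mathcal O$ and $\mathcal A'=\mathcal A=(x,y)$. So $\xi$ lies on a face of quasiadjunction and $\dim\mathcal A''/\mathcal A=1$. However, $(F^1)_\chi=0$, while $\dim(W_0)_\chi=1$. Libgober himself notes a purely weight zero eigenspace of this kind in [L1, §5, Example 2].
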